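\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\eqR}{=_{\mathcal{R}}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\wock}{\omega_1^{\textup{CK}}}
\newcommand{\wtt}{\mathrm{wtt}}
\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title[Orbits in every degree and at every level]{Orbits of Computably
Enumerable Sets\\ in Every Degree and at Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every nonzero c.e.\ degree contains a set whose orbit in the
lattice $\E$ of c.e.\ sets is $\Sigma^1_1$-complete. We also fill in the
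hierarchy below this level: for every computable ordinal $\alpha\geq3$ there
is a properly $\Delta^0_\alpha$ orbit. For $\alpha\geq5$ the orbit can be
taken to be $\Pi^0_{\alpha+1}$-complete, and for $\alpha\geq8$ it can in
addition be taken to meet any given nonzero c.e.\ degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ be the lattice of computably enumerable (c.e.) sets and let $\E^*$ be
its quotient by the finite sets. We ask how complicated an orbit of $\E$ can
be, and in which degrees the complicated orbits are found.

\begin{definition}
Write $A\approx\hat A$ if an automorphism of $\E$ takes $A$ to $\hat A$. An
orbit $\Orb$ is \emph{$\Gamma$-complete} if $\{i:W_i\in\Orb\}$ is. A
\emph{presentation} of an automorphism $\Phi$ of $\E^*$ is a function $h$ with
$\Phi(W_e)=^*W_{h(e)}$ for all $e$. An orbit is a \emph{$\Delta^0_\alpha$
orbit} if any two of its members are related by an automorphism with a
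$\Delta^0_\alpha$ presentation. It is \emph{properly} $\Delta^0_\alpha$ if
$\alpha$ is the least such ordinal.
\end{definition}

By Soare \cite{S74}, every automorphism of $\E^*$ is induced by one of $\E$,
and the two lattices have the same orbits of infinite coinfinite sets. Our
starting point is the following theorem, which settled a conjecture of Slaman
and Woodin.

\begin{theorem}[Cholak, Downey, and Harrington \cite{CDH}]\label{old}
Some orbit of $\E$ is $\Sigma^1_1$-complete.
\end{theorem}

We show that this happens in every nonzero degree, and that the same is true
of its analogues throughout the hyperarithmetic hierarchy.

\begin{theorem}[The Main Theorem]\label{main}
Let $Y$ be any noncomputable c.e.\ set.
\begin{enumerate}
\item There is a c.e.\ set $A\equiv_{\wtt}Y$ whose orbit is
$\Sigma^1_1$-complete.
\item For every computable ordinal $\alpha\geq8$ there is a c.e.\ set
$A\equiv_{\wtt}Y$ whose orbit is $\Pi^0_{\alpha+1}$-complete and properly
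$\Delta^0_\alpha$.
\end{enumerate}
\end{theorem}

The range of degrees is optimal, since the orbit of a computable set is
arithmetical. The orbit must also depend on $Y$, since by Downey and
Harrington \cite{DH} no orbit meets all nonzero degrees. If the degree is not
prescribed we can go lower in the hierarchy.

\begin{theorem}\label{levels}
For every computable ordinal $\alpha\geq3$ there is a properly
$\Delta^0_\alpha$ orbit. If $\alpha\geq5$, there is one which is
$\Pi^0_{\alpha+1}$-complete.
\end{theorem}

\subsection{What Was Known?}

The maximal sets \cite{S74} and the hemimaximal sets \cite{DS} form
$\Delta^0_3$ orbits. Cholak and Harrington \cite{CH08} found a $\Delta^0_5$
orbit which is not $\Delta^0_3$, and announced properly $\Delta^0_{\alpha+1}$
orbits for all computable $\alpha$. The result that appeared in \cite{CDH}
gives properly $\Delta^0_\alpha$ orbits for finite $\alpha\geq9$ and leaves
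the infinite levels open. The surveys \cite{CDHb,C} report the same range.

As for degrees, the orbit in Theorem~\ref{old} can be made to meet every
hemimaximal degree \cite[Section~4]{CDH}. By Downey and Stob \cite{DS}, these
degrees are downward dense but do not exhaust the nonzero c.e.\ degrees.

\subsection{Earlier Work Used Here}

We use three theorems of Cholak and Harrington as black boxes. They are stated
as Theorems~\ref{ext}, \ref{res}, and \ref{simple}. No theorem of \cite{CDH}
is used, so we also obtain a new proof of Theorem~\ref{old}.

We do borrow ideas from \cite{CDH}. As there, the information is coded into
the sets disjoint from $A$, and these sets are spread over a
$0''$-computable list of computable sets by means of Friedberg splittings. Our
tree construction is a variant of the one in \cite[Section~2.2]{CDH}.
Automorphisms are built piece by piece in \cite{CDHe,CH08,CDH}. The tame sets
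below are the $\mathcal D$-hhsimple sets of Herrmann and Kummer \cite{HK};
see also \cite{CGL}. Padding a tree until its rank determines it is in the
spirit of Calvert, Knight, and Millar \cite{CKM}.

\subsection{What Remains}

The infinite coinfinite computable sets form a $\Delta^0_1$ orbit. So
Theorem~\ref{levels} leaves exactly one level undecided.

\begin{question}
Is there a properly $\Delta^0_2$ orbit?
\end{question}

We do not claim that the bound $8$ in Theorem~\ref{main} is sharp. The proof
also gives properly $\Delta^0_6$ and $\Delta^0_7$ orbits meeting any nonzero
degree, but does not locate their index sets exactly.

\subsection{Toward the Proofs}

Our coding is recursive: we attach to $A$ copies of other sets built by the
same construction. The plan has three parts.
\begin{enumerate}
\item \textbf{Invariants.} We assign \emph{labels} to certain ultrafilters of
computable sets. A label says which sequences of labeled ultrafilters
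converge to the given one along the boundary of a c.e.\ set.
\item \textbf{Coding.} From an array of c.e.\ sets we build a set $A$ with a
single boundary point, whose label can be read off from the columns of the
array.
\item \textbf{A label determines an orbit.} This is proved for all sets with
the label, and not only for those we construct. That is what makes exact
bounds possible.
\end{enumerate}
Section~\ref{coding} carries out this plan. Theorem~\ref{levels} is proved in
Section~\ref{proper} and Theorem~\ref{main} in Section~\ref{degrees}.
Section~\ref{folk} contains the facts about trees and hyperarithmetic
predicates that we need. It is independent of the other sections.

\subsection{Notation}

We follow \cite{S87}. The letters $A,B,C,D,G,V,W$ denote c.e.\ sets, and
$N,R,U$ denote computable sets. A \emph{split} of $D$ is a c.e.\ set
$S\subseteq D$ with $D-S$ c.e. We write $C\eqR D$ if the symmetric difference
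of $C$ and $D$ is computable. The lattice of c.e.\ subsets of $D$ modulo
finite sets is $\E^*(D)$. The \emph{copy} of a set in an infinite computable
set $R$ is its image under the increasing enumeration of $R$. The pairing
function is strictly increasing in each argument.

Computable ordinals are given by notations, and the hierarchy is indexed as in
\cite{AK}. Put $0_\alpha=0^{(\alpha-1)}$ for finite $\alpha\geq1$ and
$0_\alpha=0^{(\alpha)}$ for infinite $\alpha$. Then $\Sigma^0_\alpha$ means
c.e.\ in $0_\alpha$, and $\Delta^0_\alpha$ means computable in $0_\alpha$.

\section{The Coding and a $\Sigma^1_1$-Complete Orbit}\label{coding}

\subsection{Points, Boundaries, and Fans}

A \emph{point} is a nonprincipal ultrafilter on the Boolean algebra of
computable sets. The points form a compact space, on which the automorphisms
of $\E^*$ act. For a set $K$ of points put $K\cap R=\{q\in K:R\in q\}$. A
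statement about sets of numbers or of points holds \emph{near} $p$ if it holds
after they are intersected with any sufficiently small $R\in p$.

\begin{definition}\mbox{}
\begin{enumerate}
\item The \emph{boundary} $\partial C$ is the closed set of points $q$ such
that $C\cap R$ is noncomputable for every $R\in q$.
\item $W$ is \emph{small} at $p$ if it includes no member of $p$.
\item $C$ is \emph{tame} if for every $W$ there is a computable
$R\subseteq W$ such that $W-(R\cup C)$ is c.e.
\item $C$ is \emph{$\mathcal D$-maximal} if it is tame and $\partial C$ is a
single point, called \emph{the point of $C$}.
\item $C$ is \emph{maximal at} $q$ if $q\in\partial C$ and $R-C$ is cohesive
for some $R\in q$.
\end{enumerate}
\end{definition}

All these notions are preserved by automorphisms.

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item $\partial(C\cap R)=\partial C\cap R$, and this is empty iff $C\cap R$ is
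computable. Also $\partial(C\sqcup D)=\partial C\cup\partial D$. If $C\eqR D$
then $\partial C=\partial D$, and $C=D$ near each point of $\partial C$.
\item The sets small at $p$ are closed under finite unions. If
$p\in\partial C$, then $C$ and all sets disjoint from $C$ are small at $p$.
\item Computable sets are tame. Splits, finite unions, and copies of tame sets
are tame.
\item Let $C$ be tame, $p\in\partial G$, and $C\subseteq G$ near $p$. Then,
near $p$, $C$ is a split of $G$ and $\partial C\subseteq\partial G$.
\item If $C$ is tame, $\partial C\cap R$ is a single point, and $R-C$ has no
infinite c.e.\ subset, then $R-C$ is cohesive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from compactness and the fact that splits of computable sets
are computable. For (2), if $R\subseteq V\cup W$, then the reduction principle
partitions $R$ into a computable subset of $V$ and a computable subset of $W$.
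If $R\in p$, one of these is in $p$. The second sentence of (2) is immediate.

For (3), let $C$ be tame and take $R\subseteq W$ with $W'=W-(R\cup C)$ c.e. If
$C=C_0\sqcup C_1$, then $W-(R\cup C_0)=W'\cup((W-R)\cap C_1)$ is c.e. If $D$
is tame, take $R'\subseteq W'$ with $W'-(R'\cup D)$ c.e. Then $R\cup R'$ works
for $C\cup D$. The other claims are clear.

For (4), take $R\subseteq G$ with $G-(R\cup C)$ c.e. As $G$ is small at $p$,
we have $R\notin p$, so $G-C$ is c.e.\ near $p$.

For (5), given $W$, take $R'\subseteq W$ with $W-(R'\cup C)$ c.e. On $R-C$ the
sets $W$ and $R'$ differ finitely. One of $R\cap R'$ and $R-R'$ misses
$\partial C$, so its part outside $C$ is computable and hence finite. Finally,
$R-C$ is infinite because $C\cap R$ is noncomputable.
\end{proof}

\begin{definition}
A \emph{fan} with \emph{center} $p$ is a tame set $C$ such that either
$\partial C=\{p\}$, or $\partial C$ consists of distinct points
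$p,q_0,q_1,\dots$ and there is a $0''$-computable sequence of computable sets
$R_x$ with $\partial C\cap R_x=\{q_x\}$. The $q_x$ are the \emph{tips}. The
listing $(R_x)$ is regarded as part of the fan.
\end{definition}

We may take the $R_x$ pairwise disjoint. By compactness the tips converge to
$p$. So intersecting a fan with a member of $p$ gives a fan, with finitely
many tips deleted. Any given finite set of tips can be deleted in this way.

\begin{lemma}\label{fans}\mbox{}
\begin{enumerate}
\item Being a fan is a $\Pi^0_4$ property of indices for $C$ and $(R_x)$. The
center and the tips are uniformly $0''$-computable ultrafilters.
\item If $C$ and $G$ are fans with the same center and
$\partial C\subseteq\partial G$, then $0''$ can decide which tips of $G$ are
tips of $C$, and can find them in the listing of $C$.
\item The union of two disjoint fans with the same center and no common tip is
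a fan.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Computability is $\Sigma^0_3$ and tameness is $\Pi^0_4$. A set $B$ has
exactly one boundary point iff it is noncomputable and, for each $R$, one of
$B\cap R$ and $B-R$ is computable. This is $\Pi^0_4$, and $0''$ can find the
computable side. We apply this to each $C\cap R_x$, or to $C$ if there are no
tips. The remaining condition is that, for each $R$, one of $C\cap R$ and
$C-R$ becomes computable when finitely many $R_x$ are removed. This too is
$\Pi^0_4$, and it lets $0''$ decide whether $R\in p$.

(2) Let $R$ isolate a tip of $G$ in $\partial G$. That tip is the tip $q_x$ of
$C$ iff $R\in q_x$. It is not a tip of $C$ iff $C\cap R$ is computable.

(3) Use $0''$ to shrink each isolating set until the other fan is computable
on it, and merge the listings.
\end{proof}

\subsection{Extension and Restriction}

An \emph{effective listing of splits} of $D$ is a sequence $(S_i)$ of subsets
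of $D$ such that $S_i$ and $D-S_i$ are uniformly c.e.

\begin{theorem}[{\cite[Theorem~3.1]{CH08}}]\label{ext}
Let $(S_i)$ and $(\hat S_i)$ be effective listings of splits of noncomputable
sets $D$ and $\hat D$. Let $\theta\colon I\to\hat I$ be a $\Delta^0_3$
bijection between $\Delta^0_3$ sets. Suppose that
$S_i\mapsto\hat S_{\theta(i)}$, for $i\in I$, induces an isomorphism between
the Boolean algebras which these splits generate modulo $\eqR$. Then there is
a $\Delta^0_3$ isomorphism $\phi\colon\E^*(D)\to\E^*(\hat D)$ with
$\phi(S_i)\eqR\hat S_{\theta(i)}$ and $\phi^{-1}(\hat S_{\theta(i)})\eqR S_i$
for all $i\in I$.
\end{theorem}

\begin{theorem}[\cite{CH03}]\label{res}
For every automorphism $\Psi$ of $\E$ and every $D$ there is a $\Delta^0_3$
function $g$ such that $W_{g(e)}\eqR\Psi(W_e)$ whenever $W_e$ is a split of
$D$.
\end{theorem}

Let $D$ and $\hat D$ be fans, both with tips or both without. Their
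\emph{boundary map} $\pi$ sends center to center and $q_x$ to $\hat q_x$. An
isomorphism $\phi\colon\E^*(D)\to\E^*(\hat D)$ \emph{respects} $\pi$ if $\phi$
and $\phi^{-1}$ send computable sets to computable sets, and
\[
\phi(D\cap R)\eqR\hat D\cap\hat R\quad\text{whenever}\quad
\pi(\partial D\cap R)=\partial\hat D\cap\hat R .
\]

\begin{lemma}\label{respect}
Some $\Delta^0_3$ isomorphism respects $\pi$.
\end{lemma}

\begin{proof}
When $y$ enters $D$, put it into $S_{2e}$ if $\{e\}(y)$ has already converged
to $1$, and into $S_{2e+1}$ if $\{e\}(y)$ has not yet converged. This is an
effective listing of splits. If $\{e\}$ is total then $S_{2e+1}$ is
computable. Every computable $R\subseteq D$ lies in such an $S_{2e+1}$: use a
program which, on $y\in R$, runs until after $y$ enters $D$. If $\{e\}$ is the
characteristic function of a set $R$, then $S_{2e}\eqR D\cap R$. Define
$(\hat S_i)$ likewise.

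By padding, choose increasing $0''$-computable sequences $r(x)$ and
$\hat r(x)$ of characteristic indices for $R_x$ and $\hat R_x$. Let $\theta$
send $2r(x)$ to $2\hat r(x)$ and fix $2e+1$ for each total $\{e\}$. The
generated algebras are both finite--cofinite algebras with corresponding
atoms, or both have two elements. So Theorem~\ref{ext} applies.

A computable subset of $D$ is sent by $\phi$ to a split of a computable set
$\phi(S_{2e+1})$, and dually. Thus $\phi$ and $\phi^{-1}$ preserve
computability, and hence $\eqR$ on splits. Modulo $\eqR$, each $D\cap R$ is a
finite union of sets $D\cap R_x$ or the complement in $D$ of one. So $\phi$
respects $\pi$.
\end{proof}

\begin{lemma}\label{image}
If $C$ is a fan with center $p$ and tips $q_x$, and $\Psi$ is an automorphism,
then $\Psi(C)$ is a fan with center $\Psi(p)$ and tips $\Psi(q_x)$, listed in
this order.
\end{lemma}

\begin{proof}
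Only the listing needs proof. By Theorem~\ref{res}, $0''$ finds sets
$B_x\eqR\Psi(C\cap R_x)$. It can then search for a computable $\hat R_x$ with
$\Psi(C)\cap\hat R_x\eqR B_x$. This condition is $\Sigma^0_3$, and
$\Psi(R_x)$ satisfies it. By Lemma~\ref{basic}(1), $\hat R_x$ isolates
$\Psi(q_x)$ in $\partial\Psi(C)$.
\end{proof}

\subsection{The Invariants}

The \emph{labels} and their \emph{patterns} are generated as follows.
\begin{itemize}
\item The symbol $\m$ is a label.
\item The computable ordinals and $\infty$ are labels, called \emph{ranks}. We
put $\beta<\infty$ for every rank $\beta$, including $\infty$. The patterns of
a rank $\beta$ are the constant sequences with value $\gamma<\beta$.
\item Let $s$ be a constant sequence of labels, or a computable strictly
increasing sequence of computable ordinals. Then $[s]$ is a label, and $s$ is
its only pattern. We write $[\tau]$ if $s$ has constant value $\tau$.
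\end{itemize}
We say that $\tau$ \emph{uses} the labels occurring in its patterns.

A point has label $\m$ if some set is maximal at it. Suppose we are given a
relation assigning the other labels to points. A subsequence
$(q_{nx+r})_{x\in\omega}$ of the tips of a fan $C$, where $r<n$, is a
\emph{strand with pattern} $s$ if, for some $k$, each $q_{nx+r}$ has label
$s(k+x)$. When that label is $\m$, we require that $C$ itself be maximal at
these tips. A \emph{$\tau$-fan} is a fan which has no tips, or for which there
is an $n$ such that all $n$ residue classes are strands with patterns of
$\tau$.

\begin{definition}
The relation is a \emph{labeling} if the following hold whenever $p$ has a
label $\tau\neq\m$. All fans mentioned have center $p$.
\begin{itemize}
\item[(L1)] Every set small at $p$ is contained, near $p$, in a $\tau$-fan.
\item[(L2)] For every fan $C$ and pattern $s$ of $\tau$, there is a fan which
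is disjoint from $C$, shares no tip with $C$, and whose tips form one strand
with pattern $s$.
\item[(L3)] If $\tau\neq[\m]$, then for every fan $C$ there is a tame $C'$
disjoint from $C$ with $\partial C\subseteq\partial C'$ near $p$.
\end{itemize}
These conditions are monotone in the relation, so there is a largest labeling.
From now on labels refer to it. Thus $p$ has label $\tau$ iff (L1)--(L3) hold.
For $\tau\neq\m$, let $\Orb(\tau)$ be the class of $\mathcal D$-maximal sets
whose point has label $\tau$.
\end{definition}

\begin{lemma}\label{invariant}
Automorphisms preserve labels. A point has the same labels as its copy in any
infinite computable set. No point has two ranks.
\end{lemma}

\begin{proof}
By Lemma~\ref{image}, the image of a labeling under an automorphism is a
labeling. The same holds for the map onto a copy and for its inverse. Indeed,
the conditions are local: each witness can be shrunk into any member of $p$,
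at the cost of an initial segment of its tips if it is a fan.

Let $\beta$ be the least ordinal such that some $p$ has rank $\beta$ and also
a larger rank. By (L2) for the larger rank, some fan with center $p$ has
infinitely many tips of rank $\beta$. By (L1) for $\beta$ and
Lemma~\ref{basic}(4), almost all of them also have a rank below $\beta$. This
contradicts the choice of $\beta$.
\end{proof}

\subsection{The Construction}\label{construction}

Fix a noncomputable c.e.\ set $Y$. Let $(B_{i,x})$ be a uniformly c.e.\ array.
Its $i$th \emph{column} has the \emph{entries} $B_{i,0},B_{i,1},\dots$. We
uniformly choose pairwise disjoint splits $B^k_{i,x}$, $k\in\omega$, of each
entry. Normally we iterate the Friedberg Splitting Theorem, so that all these
splits are noncomputable if the entry is. When we are aiming at the label
$[\m]$, we instead take $B^0_{i,x}=B_{i,x}$ and leave the other splits empty.

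\begin{lemma}\label{assembly}
From the array we can effectively find a set $A\leq_{\wtt}Y$ for which there
are $0''$-computable sequences $(U_n)$, $(R_n)$, and $(D_j)$ with the
following properties. Put $G_n=A\cup D_0\cup\dots\cup D_n$.
\begin{enumerate}
\item $\omega=U_0\supseteq U_1\supseteq\cdots$ has empty intersection, and
$R_n$ is an infinite subset of $U_n-U_{n+1}$.
\item $A,D_0,D_1,\dots$ are pairwise disjoint. Each meets every $U_n$, and has
computable intersection with every $U_n-(U_{n+1}\cup R_n)$.
\item For $k\leq x$, the set $D_{\seq{i,k}}\cap R_{\seq{i,x}}$ is the copy of
$B^k_{i,x}$ in $R_{\seq{i,x}}$. Neither $A$ nor any other $D_j$ meets
$R_{\seq{i,x}}$.
\item For each $n$, either $U_{n+1}\subseteq W_n$ or
$W_n\cap U_{n+1}\subseteq G_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Numbers move as balls on the tree $2^{<\omega}$. A node $\sigma$ builds sets
$U_\sigma$, $R_\sigma$, $Q_\sigma$, and $D_\sigma$. When it is
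\emph{restarted}, it abandons them and begins a new \emph{run} with empty
sets. The set $U_\sigma$ consists of the balls that $\sigma$ receives. Let
$n=|\sigma|$. The first $n+1$ balls received are put into
$D_{\sigma\restriction0},\dots,D_{\sigma\restriction n}$, one into each. Later
balls are dealt on arrival, in rotation, to $R_\sigma$, to $Q_\sigma$, and to
the node $\sigma1$.

At stage $t$ the root receives the ball $t$. Then each node $\sigma$ of length
$n=\seq{i,x}\leq t$, in turn, acts as follows.
\begin{itemize}
\item If some $y\in U_{\sigma1}\cap W_{n,t}$ is not yet in $A$ or in any
$D_\rho$ with $\rho\preceq\sigma$, then $\sigma$ \emph{pulls} the least such
$y$. That is, it restarts $\sigma1$ and all its extensions, and hands $y$ to
$\sigma0$.
\item For each $k\leq x$ and each $z$ that has appeared in $B^k_{i,x}$, it
puts the $z$th element of $R_\sigma$, if there is one, into
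$D_{\sigma\restriction\seq{i,k}}$.
\item If $Q_\sigma$ does not yet meet $A$, and some $y\in Q_\sigma$ exceeds a
number entering $Y$ at this stage, it puts one such $y$ into $A$.
\end{itemize}

A node keeps its first ball, so each stage is finite. By induction on
$|\sigma|$, in each run $\sigma$ receives balls in increasing order, and on
arrival they are outside $A$ and all $D_\rho$ with $\rho\prec\sigma$. The last
rule gives $A\leq_{\wtt}Y$.

The true path continues from $\sigma$ to $\sigma0$ if $\sigma$ pulls
infinitely often, and to $\sigma1$ otherwise. Each node on it has a final run,
in which it receives infinitely many balls, and $0''$ can find these runs. Let
$U_n,R_n,Q_n,D_n$ be the sets of the final run at level $n$. The first three
are enumerated in increasing order and so are computable. Now (1) and (3) are
clear.

A ball in $A$ is never pulled. Neither is a ball in $D_j$: a node of length at
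least $j$ through which it has passed may not pull it, and a pull by a shorter
node would restart the true node of length $j$. So these sets are disjoint.
Each true node of length at least $j$ contributes a ball to $D_j$. Also $A$
meets $Q_n$. Otherwise $Y\restriction y$ would be settled when $y$ entered
$Q_n$, and $Y$ would be computable.

Up to a finite set, $U_n-(U_{n+1}\cup R_n)$ consists of $Q_n$ and the balls
left behind in finished runs of $\sigma1$, where $\sigma$ is the true node of
length $n$. Just one ball of $Q_n$ is ever enumerated. A ball left behind is
not enumerated after its run ends. This proves (2).

If the true outcome of $\sigma$ is $0$, then $U_{n+1}\subseteq W_n$. If it is
$1$, then a ball in $(W_n\cap U_{n+1})-G_n$ would cause one more pull. This
proves (4).
\end{proof}

We say that $A$ is \emph{assembled} from the array. Its \emph{center} is
\[
p=\{R:U_n\subseteq R\text{ for some }n\}.
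\]

\begin{lemma}\label{structure}
The center $p$ is a point, and every set small at $p$ is contained near $p$ in
some $G_n$. If $G$ is a nonempty finite union of the sets $A,D_0,D_1,\dots$,
then
\[
\partial G=\{p\}\cup\bigcup_n\partial(G\cap R_n).
\]
If $G\cap R_n$ is tame for all $n\geq l$, then $G\cap U_l$ is tame. In
particular, $A$ is $\mathcal D$-maximal with point $p$.
\end{lemma}

\begin{proof}
If neither $R$ nor its complement were in $p$, then (4) would give
$U_{n+1}\subseteq G_n$ for large $n$. But $D_{n+1}$ meets $U_{n+1}$. So $p$ is
a point, and the claim about small sets follows from (4).

Every $U_n$ meets both $G$ and its complement, so $p\in\partial G$. Any other
point contains some $U_n-U_{n+1}$, so (2) gives the formula. Given $W_e$, take
$n>e,l$. Either $U_n\subseteq W_e$, or $W_e\cap U_n\subseteq G_e$, in which
case $(W_e\cap U_n)-G$ is c.e.\ by disjointness. Outside $U_n$, the set
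$G\cap U_l$ is a finite union of tame sets. Combining the witnesses on $U_n$
and on its complement proves tameness.
\end{proof}

A column \emph{follows} $s$ if, for almost all $x$, its $x$th entry is
$\mathcal D$-maximal and its point has label $s(x)$. If that label is $\m$, we
require the entry to be maximal at its point. A column is \emph{void} if
almost all its entries are computable. An entry is \emph{$\tau$-bad} if it is
noncomputable and none of its boundary points has a label used by $\tau$.

\begin{lemma}\label{read}
Let $\tau\neq\m$, and let $p$ be the center of a set assembled with the
splittings prescribed for $\tau$.
\begin{enumerate}
\item Suppose each column is void or follows a pattern of $\tau$, and each
pattern of $\tau$ is followed by infinitely many columns. Then $p$ has label
$\tau$.
\item If $p$ has label $\tau$, then each column has only finitely many
$\tau$-bad entries.
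\end{enumerate}
\end{lemma}

\begin{proof}
(1) A noncomputable split of a $\mathcal D$-maximal set is
$\mathcal D$-maximal with the same point. Only finitely many columns
contribute to $G_e$. So, by Lemma~\ref{structure}, $G_e\cap U_n$ is a
$\tau$-fan for large $n$, with one strand for each nonvoid column that
contributes. This gives (L1).

Let $C$ be a fan with center $p$. For some $e$ we have $C\subseteq G_e$ and
$\partial C\subseteq\partial G_e$ near $p$. For (L2), take
$D_{\seq{i,0}}\cap U_n$, where $i>e$, column $i$ follows $s$, and $n$ is
large. For (L3), take $U_n\cap\bigcup_{i\leq e}D_{\seq{i,e+1}}$ with $n$
large.

(2) Let $j=\seq{i,0}$. Near $p$ we have $D_j\subseteq G\subseteq G_e$ for some
$\tau$-fan $G$ and some $e\geq j$. Hence $D_j$ is a split of $G$ near $p$. So,
for large $x$, every boundary point of $D_j\cap R_{\seq{i,x}}$ is a tip of
$G$. If $B_{i,x}$ is noncomputable, such a point exists and is the copy of a
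point of $\partial B_{i,x}$. So $B_{i,x}$ is not $\tau$-bad.
\end{proof}

\subsection{Same Label, Same Orbit}\label{same}

\begin{definition}
A \emph{$\tau$-link} is a pair of fans $(C,\hat C)$, both with tips or both
without, whose centers have label $\tau\neq\m$, and such that for each $x$ the
tips $q_x$ and $\hat q_x$ share a label used by $\tau$. If $\tau=[\m]$, both
fans must be maximal at all their tips.
\end{definition}

\begin{lemma}\label{growth}
Let $(C,\hat C)$ be a $\tau$-link with centers $p,\hat p$ and boundary map
$\pi$, and let $V$ be small at $p$. Inside any given members of $p$ and
$\hat p$ there are $N\in p$ and $\hat N\in\hat p$, and a $\tau$-link
$(G,\hat G)$ with $G\subseteq N$, $\hat G\subseteq\hat N$, the same centers,
and boundary map $\pi'$, such that:
\begin{enumerate}
\item $V\cap N\subseteq G$, $C\cap N$ is a split of $G$, and
$\hat C\cap\hat N$ is a split of $\hat G$;
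\item $\pi$ maps $\partial C\cap N$ onto $\partial\hat C\cap\hat N$ and agrees
there with $\pi'$;
\item $G-C$ and $\hat G-\hat C$ are fans whose boundary map is a restriction
of $\pi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C'$ and $\hat C'$ by (L3), or let them be empty if $\tau=[\m]$. By
(L1), take $\tau$-fans $G\supseteq C\cup C'\cup V$ near $p$ and
$\hat G\supseteq\hat C\cup\hat C'$ near $\hat p$. Using (L2) and
Lemma~\ref{fans}(3), add strands until each pattern occurs equally often in
$G$ and $\hat G$. Then add to each side one more strand for every pattern that
occurs. By Lemma~\ref{basic}(4), $C$ and $C'$ are splits of $G$ near $p$, and
dually.

Call a tip of $G$ \emph{old} if it is a tip of $C$, and \emph{new} otherwise.
Use the same words on the hatted side. By Lemma~\ref{fans}(2), $0''$ can tell
old from new near the centers. Almost all tips in the added strands are new.

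We define a $0''$-computable bijection $\pi'$ between cofinite sets of tips of
$G$ and $\hat G$. On the old tips we use $\pi$. Suppose the patterns of $\tau$
are constant. For each pattern that occurs, the new tips in strands with that
pattern form an infinite $0''$-computable set on each side, and we match these
sets in order. Suppose instead that $\tau=[s]$ with $s$ increasing. For large
$x$, the fans $G$ and $\hat G$ have the same finite number of tips of rank
$s(x)$. Ranks are unique and $\pi$ preserves them, so for large $x$ they also
have the same number of old tips of rank $s(x)$. We match the new tips rank by
rank.

Near $p$ we have $\partial G=\partial C\cup\partial(G-C)$. If
$\tau\neq[\m]$, then $\partial C\subseteq\partial C'\subseteq\partial(G-C)$
near $p$, so $\partial(G-C)=\partial G$ there. If $\tau=[\m]$, then a c.e.\
set disjoint from $C$ is finite near each tip of $C$. So, near $p$, the set
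$\partial(G-C)$ consists of $p$ and the infinitely many new tips. The same
holds on the hatted side.

Choose $N$ and $\hat N$ so small that all these local statements hold on them.
Remove finitely many isolating sets, so that $\pi'$ maps the tips in $N$
exactly onto the tips in $\hat N$. Replace $G$ and $\hat G$ by $G\cap N$ and
$\hat G\cap\hat N$, and list their tips according to $\pi'$.
\end{proof}

\begin{theorem}\label{orbit}
If $\Orb(\tau)$ is nonempty, then it is an orbit.
\end{theorem}

The class is invariant by Lemma~\ref{invariant}. Given
$A,\hat A\in\Orb(\tau)$, we build an automorphism taking $A$ to $\hat A$ by a
back-and-forth argument.

\subsubsection{Conditions}

A \emph{condition} consists of two partitions of $\omega$ into finitely many
computable sets, matched in pairs $(U,\hat U)$ called \emph{cells}. Each cell
carries fans $C\subseteq U$ and $\hat C\subseteq\hat U$, and a $\Delta^0_3$
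isomorphism $\phi\colon\E^*(C)\to\E^*(\hat C)$ respecting their boundary map.
Either $(C,\hat C)$ is a link, or $U-C$ and $\hat U-\hat C$ are both cohesive.
The first condition has one cell, which carries $A$, $\hat A$, and an
isomorphism from Lemma~\ref{respect}.

A cell \emph{decides} $W$ if $W\cap U\subseteq^*C$ or $U\subseteq^*W\cup C$.
These cases exclude each other, since $U-C$ is infinite. If every cell decides
$W$, define $\Phi(W)$ by
\[
\Phi(W)\cap\hat U=
\begin{cases}
\phi(W\cap C)&\text{if }W\cap U\subseteq^*C,\\
\phi(W\cap C)\cup(\hat U-\hat C)&\text{if }U\subseteq^*W\cup C.
\end{cases}
\]
This set is c.e. In the second case, reduction gives a computable
$R\subseteq C$ with $U-R\subseteq^*W$. Then $\phi(R)$ is computable and
$\Phi(W)\cap\hat U=^*\phi(W\cap C)\cup(\hat U-\phi(R))$. The dual formula
defines the inverse. So $\Phi$ is an isomorphism, for $\subseteq^*$, between
the sets decided on the two sides.

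\subsubsection{Two ways to extend a condition}

First, we may \emph{cut off} a tip $q$ in a cell. Choose $R\subseteq U$
isolating $q$ and $\hat R_0\subseteq\hat U$ isolating $\pi(q)$. Since $\phi$
respects $\pi$, the set
\[
\hat R=(\hat R_0-\hat C)\cup\phi(C\cap R)
\]
differs from $\hat R_0$ by a computable subset of $\hat C$. So it is
computable and isolates $\pi(q)$. Replace the cell by $(R,\hat R)$ and
$(U-R,\hat U-\hat R)$, and restrict the fans and $\phi$. If the label shared
by $q$ and $\pi(q)$ is not $\m$, the first new cell carries a link without
tips. If it is $\m$, we choose $R$ and $\hat R_0$ so that $R-C$ and
$\hat R_0-\hat C$ are cohesive. Such a cell decides every set on both sides
and is never changed again.

Second, we may \emph{enlarge} $C$ and $\hat C$ within their cell to
$C\sqcup D$ and $\hat C\sqcup\hat D$, extending $\phi$ by an isomorphism
$\E^*(D)\to\E^*(\hat D)$, provided the result is a condition.

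Under either operation a decided set stays decided, and its image under $\Phi$
is unchanged modulo finite sets.

\subsubsection{Deciding a set}

Fix $W$ and a cell carrying a link with center $p$. Take $R\subseteq W$ such
that $V=W-(R\cup C)$ is c.e. Then $V$ is small at $p$. Apply
Lemma~\ref{growth} with $N\subseteq U$, $\hat N\subseteq\hat U$, and $N$
either included in or disjoint from $R$.

Cut off the finitely many tips of $C$ outside $N$, using isolating sets
disjoint from $N$ and $\hat N$. Let $(U',\hat U')$ be what remains of the
cell. Then $N\subseteq U'$ and $\hat N-\hat C\subseteq\hat U'$. Put
\[
D=(G-C)\cup\bigl(U'-(N\cup C)\bigr),\qquad
\hat D=(\hat G-\hat C)\cup\bigl(\hat U'-(\hat N\cup\hat C)\bigr).
\]
The second term of each union is computable, because $U'-N$ misses
$\partial C$, and dually. So $D$ and $\hat D$ are fans whose boundary map is a
restriction of $\pi'$. Enlarge by $D$ and $\hat D$, using
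Lemma~\ref{respect}. The enlarged sets are $\eqR G$ and $\eqR\hat G$, so they
form a link. The combined isomorphism respects $\pi'$, since its two parts
respect the corresponding restrictions of $\pi'$.

The cell $(U',\hat U')$ now decides $W$. Indeed, its fan is $G\cup(U'-N)$, and
either $N\subseteq W$ or $W\cap N\subseteq G$. Apply the same procedure to the
links that were just cut off. They have no tips, so no further cells appear.
Thus finitely many steps give a condition in which every cell decides $W$.

Sets on the hatted side are handled symmetrically. Deciding all c.e.\ sets on
both sides in turn yields an automorphism $\Phi$ of $\E^*$ with
$\Phi(A)=^*\hat A$. This proves Theorem~\ref{orbit}. \qed

\begin{lemma}\label{effective}
Let $X\geq_T0^{(4)}$. Suppose $X$ can enumerate the $\tau'$-fans, together
with the patterns and shifts $k$ of their strands, uniformly as
$\tau'\neq\m$ ranges over $\tau$, the labels it uses, the labels these use,
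and so on. Then $\Phi$ can be given an $X$-computable presentation.
\end{lemma}

\begin{proof}
We check that $X$ can make each choice. In Lemma~\ref{growth}, the fans given
by (L1) and (L2) are found by searching the enumeration. Their other required
properties, and those of $C'$, $N$, and the hatted duals, are $\Pi^0_4$ once
witnesses for ``near'' are included in the search. The matching $\pi'$ is
$0''$-computable outside a finite set, which $0'''$ can find. Every tip gets
its label from a strand, so $X$ knows the label of every cell.

Isolating sets for tips with label $\m$ are found by a $\Pi^0_3$ test, by
Lemma~\ref{basic}(5). That a given $0''$-index presents an isomorphism
respecting a boundary map is $\Pi^0_4$. For it says that the function is total
and satisfies universally quantified Boolean combinations of $\Sigma^0_3$
conditions. So the isomorphisms are also found by search. Finally, $0''$
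computes an index for $\Phi(W)$ from a condition deciding $W$.
\end{proof}

\subsection{Realizing the Ranks}

The next lemma is proved in Section~\ref{trees}.

\begin{lemma}\label{schemes}
There is a class of computable trees $T$, called \emph{schemes}, each having a
rank $|T|\in\wock\cup\{\infty\}$, with the following effective operations.
\begin{enumerate}
\item From $T$ and $T'$ we find a scheme $T\times T'$ of rank
$\min(|T|,|T'|)$.
\item From $T$ we find a computable set $J$ and schemes $T[i,x]$, for $i\in J$
and $x\in\omega$. For each $i$, the rank $|T[i,x]|$ is eventually constant in
$x$. The eventual values are exactly the ranks $\gamma<|T|$, and each occurs
for infinitely many $i$.
\item From a $\Sigma^1_1$ statement we find a scheme which has rank $\infty$
iff the statement is true.
\item From $\beta\geq1$ and a $\Pi^0_\beta$ statement we find a scheme whose
rank is $\beta$ if the statement is true and $\infty$ if it is false.
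\end{enumerate}
\end{lemma}

By the Recursion Theorem there is an effective map $T\mapsto A(T)$ such that
$A(T)$ is assembled from the entries $A(T[i,x])$, the columns $i\notin J$
being empty.

\begin{lemma}\label{rank}
$A(T)\in\Orb(|T|)$.
\end{lemma}

\begin{proof}
Each $A(T)$ is $\mathcal D$-maximal by Lemma~\ref{structure}. Consider the
relation that gives rank $|T|$ to the center of $A(T)$ and to all its copies.
The proof of Lemma~\ref{read}(1) uses only the labels of copies of the points
of entries. By Lemma~\ref{schemes}(2), it therefore verifies (L1)--(L3) for
this relation at each center. As in Lemma~\ref{invariant}, the conditions pass
to copies. So the relation is a labeling.
\end{proof}

\begin{corollary}\label{complete}
$\Orb(\infty)$ is a $\Sigma^1_1$-complete orbit.
\end{corollary}

\begin{proof}
It is an orbit by Theorem~\ref{orbit}, and every orbit has a $\Sigma^1_1$
index set. Ranks are unique, so $A(T)\in\Orb(\infty)$ iff $|T|=\infty$. Now
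apply Lemma~\ref{schemes}(3).
\end{proof}

\section{Properly $\Delta^0_\alpha$ Orbits}\label{proper}

For each computable limit ordinal $\lambda$, fix a computable strictly
increasing sequence $(\gamma_x)$ of nonzero ordinals with limit $\lambda$.
Define labels $\tau_\alpha$, for $\alpha\geq5$, by
\[
\tau_5=0,\quad\tau_6=[\m],\quad\tau_\lambda=\lambda,\quad
\tau_{\lambda+1}=[(\gamma_x)_{x\in\omega}],\quad
\tau_{\alpha+2}=[\tau_\alpha].
\]
We will show that $\Orb(\tau_\alpha)$ is $\Pi^0_{\alpha+1}$-complete and
properly $\Delta^0_\alpha$. The levels $3$ and $4$ are treated at the end of
the section.

\subsection{Counting Quantifiers}

Points are now given by $0''$-indices, as in Lemma~\ref{fans}(1).

\begin{lemma}\label{upper}
The index set of $\Orb(\tau_\alpha)$ is $\Pi^0_{\alpha+1}$, and any two of its
members are related by an automorphism with a $\Delta^0_\alpha$ presentation.
\end{lemma}

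\begin{proof}
Suppose that $\delta\geq5$, that the patterns of $\tau$ are computably listed,
and that being a $\tau$-fan with specified strands is $\Sigma^0_\delta$.
Smallness at $p$ is $\Pi^0_3$, and being a fan with center $p$ is $\Pi^0_4$.
So (L1) and (L2) have the form $\forall(\Pi^0_4\to\Sigma^0_\delta)$. The
inclusion $\partial C\cap N\subseteq\partial C'$ says that $C\cap R$ is
computable whenever $R\subseteq N$ and $C'\cap R$ is computable. This is
$\Pi^0_4$, so (L3) is $\Pi^0_6$. Hence having label $\tau$ is
$\Pi^0_{\delta+1}$, and so is being a strand with constant pattern $\tau$.

By effective transfinite induction it follows that being a $\beta$-fan is
$\Sigma^0_{5+2\cdot\beta}$, uniformly in the ordinal $\beta$. This gives
$\Sigma^0_5$ for $\tau_5$ and $\Sigma^0_\lambda$ for $\tau_\lambda$. It also
shows that being a strand with pattern $(\gamma_x)$ and a given shift is
$\Pi^0_\lambda$, which gives $\Sigma^0_{\lambda+1}$ for $\tau_{\lambda+1}$. By
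Lemma~\ref{basic}(5), maximality of a fan at a tip is $\Sigma^0_4$. So being a
$\tau_6$-fan is $\Pi^0_5$, and hence $\Sigma^0_6$. The step from $\alpha$ to
$\alpha+2$ is the first paragraph.

Thus being a $\tau_\alpha$-fan is $\Sigma^0_\alpha$ in every case, and the
same bound holds uniformly for all labels that $\tau_\alpha$ uses
hereditarily. The first claim follows from the first paragraph, and the second
from Lemma~\ref{effective} with $X=0_\alpha$.
\end{proof}

\subsection{A Construction with One Set}\label{oneset}

We need a simpler version of Lemma~\ref{assembly}. Let $(B_n)$ be uniformly
c.e., with each $B_n$ different from $\emptyset$ and $\omega$. We build a
single set $D$. A node $\sigma$ of length $n$ deals its balls alternately to
$R_\sigma$ and to $\sigma1$, and enumerates into $D$ the copy of $B_n$ in
$R_\sigma$. It pulls a ball of $U_{\sigma1}\cap W_n$ whenever one is not yet
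in $D$. When it does so, it puts all other balls of that run of $\sigma1$ into
$D$.

The proof of Lemma~\ref{assembly} gives $0''$-computable sequences $(U_n)$ and
$(R_n)$ as in part (1) of that lemma. Moreover $D\cap R_n$ is the copy of
$B_n$, we have $U_n-(U_{n+1}\cup R_n)\subseteq^*D$, and
\begin{equation}\label{dich}
U_{n+1}\subseteq W_n\quad\text{or}\quad W_n\cap U_{n+1}\subseteq D.
\end{equation}
Each $U_n$ meets both $D$ and its complement. As in Lemma~\ref{structure}, the
$U_n$ generate a point $p$, every set small at $p$ is contained in $D$ near
$p$, and $\partial D=\{p\}\cup\bigcup_n\partial(D\cap R_n)$. Also $D$ is tame
if all the $B_n$ are.

\begin{lemma}\label{MP}
From a $\Pi^0_2$ set $P$ we can effectively find a $\mathcal D$-maximal set
$M(P)$ with the following properties.
\begin{enumerate}
\item If $P$ is empty, $M(P)$ is maximal. Otherwise it is not simple.
\item If $P$ is finite, $M(P)$ is maximal at its point. Otherwise its point
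does not have label $\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take uniformly c.e.\ sets $V_n$ with $n\in P$ iff $V_n$ is infinite. Let $B_n$
consist of $1$ and the stages $t\geq2$ at which $V_n$ does not grow. Then
$B_n$ is computable, and is coinfinite iff $n\in P$. Let $M(P)=D$.

If $P$ has no element $\geq l$, then $U_l-D\subseteq^*U_n$ for every $n$. So
$U_l-D$ is cohesive by \eqref{dich}. If $n\in P$, then $R_n-D$ is infinite and
computable. So, if $P$ is infinite, every member of $p$ includes an infinite
computable set disjoint from $D$. A set maximal at $p$ would be contained in
$D$ near $p$, which is then impossible.
\end{proof}

\subsection{The Lower Bounds}

Let $\Gamma_\alpha$ be $\Pi^0_{\alpha-1}$ if $\alpha$ is a successor and
$\Sigma^0_\alpha$ if $\alpha$ is a limit. For a predicate $\psi(k)$, let
$\mu\psi$ be its least witness, or $\infty$ if it has none.

\begin{lemma}\label{hard}
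Let $\alpha\geq5$.
\begin{enumerate}
\item From a $\Gamma_\alpha$ predicate $\psi(k)$ we can effectively find a
column with at least $\mu\psi$ entries that are $\tau_\alpha$-bad. If
$\mu\psi$ is finite, the column is void or follows a pattern of $\tau_\alpha$.
\item From a $\Pi^0_{\alpha+1}$ statement we can effectively find an assembled
set which is in $\Orb(\tau_\alpha)$ iff the statement is true.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together by induction, beginning with (1).

\emph{Case $\alpha=5$.} By Lemma~\ref{markers}, find a $\Sigma^0_3$ set $Z$
whose complement has $\mu\psi$ elements. Computability is
$\Sigma^0_3$-complete, so we can make entry $x$ computable iff $x\in Z$. The
label $0$ uses no labels, so the other entries are bad.

\emph{Case $\alpha=6$.} By Lemma~\ref{markers}, find a $\Sigma^0_4$ set $Z$
whose complement has $\mu\psi$ elements. By the same lemma relative to $0'$,
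find $\Pi^0_2$ sets $P_x$ such that $P_x$ is finite iff $x\in Z$. Let entry
$x$ be $M(P_x)$.

\emph{Case $\alpha=\lambda$.} By Lemma~\ref{limit}, write $\psi(k)$ as
$\exists y\,\chi(k,y)$ with $\chi(k,y)$ uniformly $\Delta^0_{\gamma_y}$. Let
$T_{k,y}$ have rank $\gamma_y$ if $\chi(k,y)$ holds, and rank $\infty$
otherwise. Let entry $x$ be $A(\prod_{k,y\leq x}T_{k,y})$. The ranks of the
entries are nonincreasing and equal $\infty$ for $x<\mu\psi$. If $\mu\psi$ is
finite, they are eventually constant and below $\lambda$.

\emph{Case $\alpha=\lambda+1$.} Write $\psi(k)$ as $\forall y\,\chi(k,y)$ with
$\chi(k,y)$ uniformly $\Delta^0_{\gamma_y}$. Let $c_0=0$. Put $c_{x+1}=c_x$ if
$\chi(c_x,y)$ holds for all $y\leq x$, and $c_{x+1}=c_x+1$ otherwise. The
counter increases exactly $\mu\psi$ times, and ``$c_{x+1}=c_x$'' is uniformly
$\Delta^0_{\gamma_x}$. Let entry $x$ be $A(T_x)$, where $T_x$ has rank
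$\gamma_x$ if $c_{x+1}=c_x$ and rank $\infty$ otherwise.

\emph{Case $\alpha=\delta+2$ with $\delta\geq5$.} Let entry $x$ be the set
given by (2) at level $\delta$ for the $\Pi^0_{\delta+1}$ statement
$\exists k\leq x\,\psi(k)$.

We turn to (2). For each pattern of $\tau_\alpha$ we can uniformly find a
\emph{perfect} column, one which follows the pattern with no exceptional
entries. Use a maximal set, Lemma~\ref{rank}, or the induction hypothesis, as
appropriate. Write the statement as $\forall i\,\exists k\,\psi_i(k)$ with
$\psi_i$ uniformly $\Gamma_\alpha$. Let column $2i+1$ be given by (1) for
$\psi_i$. Let the even columns list each perfect column infinitely often, or
be empty if $\alpha=5$. Lemma~\ref{read} now gives (2).
\end{proof}

\begin{lemma}\label{lower}
For $\alpha\geq5$ there are assembled sets $A,\hat A\in\Orb(\tau_\alpha)$,
with centers $p$ and $\hat p$, such that $h\oplus0''\geq_T0_\alpha$ for every
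presentation $h$ of an automorphism taking $p$ to $\hat p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{modulus}, take $f$ such that ``$k\geq f(i)$'' is $\Gamma_\alpha$
and every function majorizing $f$ computes $0_\alpha$. Assemble $A$ from
perfect columns only, each repeated infinitely often, or from empty columns if
$\alpha=5$. Assemble $\hat A$ as in Lemma~\ref{hard}(2), with $\psi_i(k)$
saying $k\geq f(i)$. Both sets are in $\Orb(\tau_\alpha)$, and column $2i+1$
of $\hat A$ has at least $f(i)$ bad entries.

Let $h$ present $\Phi$, where $\Phi(p)=\hat p$. Given $i$, put
$j=\seq{2i+1,0}$. By Lemma~\ref{structure}, applied on both sides, there are
$e$, $e'\geq j$, and $n$ such that
\[
\hat D_j\cap\hat U_n\subseteq\Phi(G_e)\cap\hat U_n\subseteq\hat G_{e'}.
\]
Here $\Phi(G_e)$ is the set named by $h$. Finite errors do not matter, since
$\bigcap_n\hat U_n$ is empty. The oracle $h\oplus0''$ can find such a triple.

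The inclusions show that $\hat D_j\cap\hat U_n$ is a split of $\Phi(G_e)$.
Every point of $\partial G_e$ other than $p$ has a label used by
$\tau_\alpha$. Hence so does every point of
$\partial(\hat D_j\cap\hat U_n)$ other than $\hat p$. So entry $x$ of column
$2i+1$ can be bad only if $\seq{2i+1,x}<n$, and therefore $n\geq f(i)$. Thus
$h\oplus0''$ computes a function majorizing $f$.
\end{proof}

An automorphism taking $A$ to $\hat A$ takes $p$ to $\hat p$. So
Lemmas~\ref{upper}, \ref{hard}, and \ref{lower} prove Theorem~\ref{levels} for
$\alpha\geq5$.

\subsection{The Levels $4$ and $3$}

Let $\Orb_4$ be the class of fans $C$ which have tips, are maximal at all of
them, and satisfy the following at their center $p$.
\begin{itemize}
\item[(i)] Every c.e.\ set disjoint from $C$ is empty near $p$.
\item[(ii)] Every $N\in p$ includes an infinite computable set disjoint from
$C$.
\end{itemize}

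\begin{lemma}
$\Orb_4$ is a properly $\Delta^0_4$ orbit.
\end{lemma}

\begin{proof}
The class is invariant by Lemma~\ref{image}. Given $C,\hat C\in\Orb_4$, fix
one isomorphism from Lemma~\ref{respect} and run the argument of
Section~\ref{same}, with one central cell in place of the links.

To decide $W$, take $R$ and $V$ as there. By (i), choose $N\in p$ in the
central cell, disjoint from $V$, and included in or disjoint from $R$. Choose
$\hat N$ in the hatted cell with
$\pi(\partial C\cap N)=\partial\hat C\cap\hat N$. Cut off the tips outside $N$
as tips with label $\m$. The sets $U'-(N\cup C)$ and
$\hat U'-(\hat N\cup\hat C)$ are computable. By (ii), we can shrink $N$ and
$\hat N$, without losing tips, so that both sets are infinite. Enlarge by
these two sets, using a computable bijection between them. Now every cell
decides $W$, and (i) and (ii) still hold. The hardest test used is the
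$\Pi^0_3$ test of Lemma~\ref{basic}(5). So the automorphism has a
$0'''$-computable presentation.

For the lower bound we use Section~\ref{oneset} twice. Build $C$ from
$B_n=\{2z:z\in M\}$, where $M$ is maximal. Build $\hat C$ from $B_n=M(P_n)$,
where the $\Pi^0_2$ set $P_n$ is empty if $n\notin0'''$ and a singleton
otherwise. Such sets come from Lemma~\ref{markers} relative to $0'$. Both $C$
and $\hat C$ are in $\Orb_4$.

Let $h$ present $\Phi$ with $\Phi(C)=^*\hat C$. Let $N_y$ be the copy of the
even numbers in $R_y$, so that $N_y-C$ is cohesive. Given $n$, the oracle
$h\oplus0''$ finds $y$ with $\Phi(N_y)\in\hat q_n$. The set
$\hat R_n-(\Phi(N_y)\cup\hat C)$ is then computable, and $0''$ can find an
index for it and decide whether it is finite. It is finite iff $M(P_n)$ is
simple, that is, iff $n\notin0'''$. So $h\oplus0''\geq_T0'''$.
\end{proof}

The maximal sets form a $\Delta^0_3$ orbit \cite{S74}. The following lemma,
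which may well be folklore, therefore completes the proof of
Theorem~\ref{levels}.

\begin{lemma}
The maximal sets do not form a $\Delta^0_2$ orbit.
\end{lemma}

\begin{proof}
Fix a maximal set $M$. The set $Z=\{e:W_e\subseteq^*M\}$ is $\Delta^0_3$,
since $e\notin Z$ iff $W_e\cup M=^*\omega$. Run the construction of
Section~\ref{oneset} with all $B_n=\omega-\{0\}$, but insert an extra node, a
\emph{switch}, in front of each node of level $n$.

In each run a switch deals its balls alternately to two sets $X_0$ and $X_1$.
By the Recursion Theorem it knows an index $e$ for $X_0$. Consider the
statement that the $n$th partial $0'$-computable function sends $e$ into $Z$.
It is uniformly $\Delta^0_3$. So there are uniformly c.e.\ sets $V_k$, at
least one of them infinite, such that the $k$ with $V_k$ infinite are all even
if the statement is true and all odd if it is false.

The switch has outcomes $k\in\omega$. When $V_k$ grows, outcome $k$ opens a
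request, and all larger outcomes are restarted and their balls put into $D$. A
ball dealt to $X_i$ goes to the least $k\equiv i\pmod 2$ with an open request,
and closes that request. If there is no such $k$, the ball goes into $D$.

On the true path, the least $k$ with $V_k$ infinite receives infinitely many
balls, and almost all other balls of the switch enter $D$. So $D$ is maximal,
as in Lemma~\ref{MP}. Also $X_0\subseteq^*D$ iff the statement is false. But a
presentation $h$ of an automorphism taking $D$ to $M$ satisfies
$X_0\subseteq^*D$ iff $h(e)\in Z$. So $h$ is not the $n$th partial
$0'$-computable function, for any $n$.
\end{proof}

\section{Our Orbits and the Nonzero Degrees}\label{degrees}

We now prove Theorem~\ref{main}. Every assembled set is reducible to $Y$. We
raise its degree by joining it with a simple set, whose orbit is controlled by
the last of our black boxes.

\begin{theorem}[\cite{CH08}]\label{simple}
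The orbit of a simple set is a $\Delta^0_6$ orbit.
\end{theorem}

There is a simple set $H\equiv_{\wtt}Y$, by the usual coding and permitting.
Divide $\omega$ into consecutive intervals $I_n$ of size $n+1$, and enumerate
$I_n$ when $n$ enters $Y$. If $W_e$ does not yet meet $H$, enumerate one
element of $W_e\cap I_n$, for some $n>e$, when a number below $n$ enters $Y$.
Then $H$ is simple, $H\leq_{\wtt}Y$, and $n\in Y$ iff $I_n\subseteq H$. It
follows that $A\oplus H\equiv_{\wtt}Y$ for every assembled $A$.

Call an infinite coinfinite $R$ \emph{suitable} for $B$ if $B\cap R$ is
$\mathcal D$-maximal and $B-R$ is the copy in $\omega-R$ of a set automorphic
to $H$. Let $\Orb^H(\tau)$ be the class of sets $B$ having a suitable $R$ for
which the point of $B\cap R$ has label $\tau$.

\begin{lemma}\label{join}
Suppose $\Orb(\tau)$ is nonempty.
\begin{enumerate}
\item $\Orb^H(\tau)$ is an orbit. If $\alpha\geq6$ and $\Orb(\tau)$ is a
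$\Delta^0_\alpha$ orbit, then so is $\Orb^H(\tau)$.
\item Let $B\in\Orb^H(\tau)$, or let $B=A\oplus H$ with $A$ assembled. Then
the point of $B\cap R$ is the same for all suitable $R$.
\item For assembled $A$, we have $A\oplus H\in\Orb^H(\tau)$ iff
$A\in\Orb(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An automorphism restricts to isomorphisms on $R$ and on $\omega-R$, and
the increasing enumerations turn these into automorphisms of $\E^*$. So
suitability is invariant, and so is the class. Conversely, take two members
with suitable sets $R$ and $\hat R$. Apply Theorem~\ref{orbit} between $R$ and
$\hat R$, apply Theorem~\ref{simple} between their complements, and combine
the two isomorphisms.

(2) Call a point of $\partial B$ \emph{exposed} if it lies in $\partial V$ for
some $V$ disjoint from $B$. If $R$ is suitable, then $V-R$ is finite for every
such $V$, by simplicity. So only the point of $B\cap R$ can be exposed. An
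exposed point exists. In the first case this follows from (L2) or (L3), and in
the second the copy of $D_0$ is a witness.

(3) The set of even numbers is suitable, so this follows from (2) and
Lemma~\ref{invariant}.
\end{proof}

By Lemma~\ref{join}(3) and the proof of Corollary~\ref{complete}, the orbit
$\Orb^H(\infty)$ is $\Sigma^1_1$-complete. It contains $A(T)\oplus H$ whenever
$|T|=\infty$. This proves Theorem~\ref{main}(1).

Now let $\alpha\geq6$. Then $\Orb^H(\tau_\alpha)$ is a $\Delta^0_\alpha$ orbit
containing a set of the same wtt-degree as $Y$. It is
$\Pi^0_{\alpha+1}$-hard by Lemmas~\ref{hard}(2) and \ref{join}(3). Take $A$
and $\hat A$ from Lemma~\ref{lower}. By Lemma~\ref{join}(2), an automorphism
taking $A\oplus H$ to $\hat A\oplus H$ takes the copy of $p$ to the copy of
$\hat p$. The proof of Lemma~\ref{lower} applies with all sets replaced by
their copies in the even numbers. So the orbit is properly $\Delta^0_\alpha$.

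Finally, by Theorem~\ref{simple}, a set is automorphic to $H$ iff some
$0^{(5)}$-index is total and presents an automorphism taking it to $H$. So
suitability is $\Sigma^0_8$. By Lemma~\ref{join}(2),
$B\in\Orb^H(\tau_\alpha)$ iff some $R$ is suitable for $B$ and, for every
suitable $R$, we have $B\cap R\in\Orb(\tau_\alpha)$. For $\alpha\geq8$ this is
$\Pi^0_{\alpha+1}$, by Lemma~\ref{upper}. This proves
Theorem~\ref{main}(2). \qed

\section{On Trees and Hyperarithmetic Predicates}\label{folk}

The facts in this section are standard or routine. Background can be found in
\cite{AK,Sacks}.

\subsection{Normal Forms and Moduli}

\begin{lemma}\label{markers}
From a $\Pi^0_2(X)$ predicate $\psi(k)$ we can effectively find an $X$-c.e.\
set whose complement has exactly $\mu\psi$ elements.
\end{lemma}

\begin{proof}
This is the movable marker proof that cofiniteness is $\Sigma^0_3$-complete
\cite{S87}. Take uniformly $X$-c.e.\ sets $V_k$ with $V_k$ infinite iff
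$\psi(k)$. Whenever $V_k$ grows, enumerate the $k$th element of the current
complement, counting from $0$. The $k$th marker settles iff $k<\mu\psi$.
\end{proof}

\begin{lemma}\label{limit}
Let $(\gamma_y)$ be a computable sequence of nonzero ordinals increasing to
$\lambda$. Every $\Sigma^0_\lambda$ statement can effectively be written as
$\exists y\,\chi(y)$ with $\chi(y)$ uniformly $\Delta^0_{\gamma_y}$.
\end{lemma}

\begin{proof}
The statement says that a certain computation with oracle
$\bigoplus_x0_{\gamma_x}$ halts. Let $\chi(y)$ say that it halts within $y$
steps and consults only columns $x\leq y$.
\end{proof}

\begin{lemma}\label{modulus}
For $\alpha\geq5$ there is a function $f$ such that ``$k\geq f(i)$'' is
$\Gamma_\alpha$ and every function majorizing $f$ computes $0_\alpha$.
\end{lemma}

\begin{proof}
Each $0_\beta$ is Turing equivalent to a function $f_\beta$ which is the only
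path through a computable subtree of $\omega^{<\omega}$; see Jockusch and
McLaughlin \cite{JM}. By K\"onig's Lemma, every function majorizing $f_\beta$
computes it. For limit $\alpha$ take $f=f_\alpha$. For $\alpha=\beta+1$, fix
an enumeration of $0_\alpha$ relative to $0_\beta$. Let $t(i)$ be the stage at
which $i$ appears, or $0$ if it never does. Take $f=\max(f_\beta,t)$.
\end{proof}

\subsection{Proof of Lemma~\ref{schemes}}\label{trees}

A \emph{scheme} is a nonempty computable tree
$T\subseteq(\omega\times\omega)^{<\omega}$ such that
$\sigma^\frown(i,x)\in T$ implies $\sigma^\frown(i,y)\in T$ for all $y$. Let
$I(T)$ be the set of $i$ occurring at the first level, and let $T_{i,x}$ be
the scheme above $(i,x)$. Define, by recursion on $\beta$,
\[
|T|\leq\beta\iff
\forall i\in I(T)\ \exists x\ \exists\gamma<\beta\ \ |T_{i,x}|\leq\gamma .
\]
Let $|T|$ be the least such $\beta$, or $\infty$ if there is none. The ranks
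of subtrees are the stages of a positive arithmetical induction on the nodes
of $T$. Such an induction closes by stage $\wock$ (Spector \cite{Sp}), so
every ordinal rank is computable.

Put $r_i=\min_x|T_{i,x}|$. Then $|T|=\infty$ iff some $r_i=\infty$, and
otherwise $|T|=\sup_i(r_i+1)$.

An ordinary computable tree becomes a scheme when dummy second coordinates are
added. The scheme has the usual rank if the tree is well founded, and rank
$\infty$ otherwise. This gives (3).

For (1), let $T\times T'$ consist of the pairs of nodes of equal length, with
$(i,x)$ and $(i',x')$ merged into $(\seq{i,i'},\seq{x,x'})$. By induction on
$\beta$, we have $|T\times T'|\leq\beta$ iff $\min(r_i,r'_{i'})<\beta$ for all
$i\in I(T)$ and $i'\in I(T')$. This holds iff $|T|\leq\beta$ or
$|T'|\leq\beta$.

For (2), fix a Harrison ordering \cite{Ha}, that is, a computable linear order
of type $\wock(1+\mathbb Q)$. Let $L_a$ be the tree of finite descending
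sequences below $a$, viewed as a scheme. The ranks of the $L_a$ are all the
computable ordinals and $\infty$. Let $J$ consist of the triples $(i,a,n)$
with $i\in I(T)$, and put
\[
T[(i,a,n),x]=T_{i,0}\times\dots\times T_{i,x}\times L_a .
\]
The eventual rank is $\min(r_i,|L_a|)$. These values are exactly the ranks
$\gamma<|T|$, and $n$ provides the repetitions.

For (4), use effective transfinite recursion, letting level $0$ consist of the
decidable statements. At level $0$, a true statement gets the one-node scheme
and a false one gets the full tree. For $\beta\geq1$, write the statement as
$\forall i\,\exists x\,\theta_{i,x}$, where $\theta_{i,x}$ is $\Pi^0_\gamma$
for some $\gamma<\beta$ computed from $i$ and $x$. Let $T_{2i,x}$ be the
scheme for $\theta_{i,x}$. Let $T_{2i+1,x}$ be the scheme for a true statement
of level $\beta_i$, where $(\beta_i)$ lists the ordinals below $\beta$. If the
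statement is true, then the $r_j$ are exactly the ordinals below $\beta$, so
$|T|=\beta$. If it is false, then some $r_{2i}=\infty$, so $|T|=\infty$. \qed

\end{document}
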